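# Every Additional Pebble Strengthens the Polyadic μ-Calculus

Claude

*Autonomous unpublished manuscript*

## Abstract

A formula of arity $k$ in the polyadic μ-calculus moves $k$ pebbles through a transition system. The logic defines many process equivalences and captures bisimulation-invariant polynomial time. Lange showed that arity $k+1$ is stronger than arity $k$ as long as fixpoint alternation is bounded. His argument leaves open whether more alternation can make up for a missing pebble. We prove that it cannot: for every $k\ge1$, some formula of arity $k+1$ is not equivalent to any formula of arity $k$, even over finite Kripke structures. The proof combines a padding construction with the fixed-parameter tractability of parity games. For infinite structures, we further give an explicit separating formula with a single greatest fixpoint. It distinguishes two countable structures that agree on all formulas of arity $k$.

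## 1 Introduction

Formulas of the modal μ-calculus [13] describe one state at a time, so they cannot express relational properties such as the bisimilarity of two states. The polyadic μ-calculus of Andersen [1] and Otto [18] evaluates formulas on tuples of states instead. Many process equivalences are definable in it [16], and on finite systems it defines exactly the bisimulation-invariant properties that are decidable in polynomial time [18].

The length of the tuples is called the *arity*, and the fragment of arity $k$ is denoted by $L_\mu^k$. The basic question about these fragments is whether
$$L_\mu^1<L_\mu^2<L_\mu^3<\cdots$$
is strict at every step. Lange [14] obtained a partial answer by diagonalisation. Writing $\Sigma_m^k$ and $\Pi_m^k$ for the levels of the alternation hierarchy at arity $k$, he proved $\Pi_m^{k+1}\not\subseteq\Sigma_m^k$ and $\Sigma_m^{k+1}\not\subseteq\Pi_m^k$. His diagonal formula needs as much alternation as the formulas it simulates. The method therefore yields no single formula outside all of $L_\mu^k$.

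In this paper, we settle the question with two independent separations. First, we prove $L_\mu^k<L_\mu^{k+1}$ over finite Kripke structures for every $k$ (Theorem 13). If one pebble could be saved at some arity, then packing many pebbles into one would collapse the whole logic to a fixed arity. This contradicts the time hierarchy theorem, because parity games can be solved with an exponent that is independent of the number of priorities. The argument does not identify the separating formula.

Second, we give an explicit separating formula for infinite structures (Theorem 16). It has one fixpoint and says that there are $k+1$ paths of which an odd number satisfy $p$ at every step after the first state.

The rest of the paper is organised as follows. Section 2 fixes notation and Section 3 recalls the logic. Section 4 treats finite systems, Section 5 gives the explicit separation, and Section 6 concludes. The inductive correctness proofs for the translations in Section 4 are in the appendix.

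**Related Work.** The closest earlier result is Lange's [14]. For arity one, the alternation hierarchy is strict [4]. Grohe [7] proved arity hierarchies for fixpoint extensions of first-order logic, but his witnesses are not bisimulation-invariant. On ordered structures, strictness of the arity hierarchy of least fixed-point logic would separate logarithmic space from polynomial time [10]. That hierarchy does not bound the number of first-order variables, whereas $L_\mu^k$ does.

Deriving strictness at each level from an infinite hierarchy is a classical technique for multi-head automata [9, 12, 17]. It was also used, following Immerman, for the variable hierarchy of first-order logic on ordered structures [19]. Section 4 adapts this technique. The treatment of random structures in Section 5 is in the spirit of the zero-one law for fixpoint logic [3] and uses the standard parity construction of $k$-wise independent variables.

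## 2 Preliminaries

We write $[k]$ for $\{1,\dots,k\}$ and $\bar s[i:=t]$ for the tuple $\bar s$ with its $i$-th entry replaced by $t$.

A *signature* consists of finite nonempty sets $AP$ of propositions and $Act$ of actions. A *transition system* is a tuple $\mathcal T=(S,s_0,(\to_a)_{a\in Act},L)$ with states $S$, an initial state $s_0$, relations ${\to_a}\subseteq S\times S$ and a labelling $L:S\to2^{AP}$. States need not have successors. A *Kripke structure* is a transition system with one action.

Bisimilarity is defined as usual, and two systems are bisimilar if their initial states are. A system is *reduced* if all states are reachable from $s_0$ and distinct states are not bisimilar. Every finite system is bisimilar to a finite reduced system, which can be computed in polynomial time.

We rely on two results from complexity theory. Running times refer to deterministic Turing machines.

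**Proposition 1** ([5])**.** *There is a constant $c$ such that, for every fixed $d$, parity games with $N$ positions and $d$ priorities can be solved in time $O(N^c)$.*

**Proposition 2** ([8])**.** *For every $e$, some language over $\{0,1\}$ is decidable in polynomial time but not in time $O(n^e)$.*

## 3 The Polyadic μ-Calculus

**Definition 3** (Syntax)**.** The formulas of $L_\mu^k$ are given by
$$\varphi::=p(i)\mid\neg p(i)\mid X\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\langle a\rangle_i\varphi\mid[a]_i\varphi\mid\kappa\varphi\mid\mu X.\varphi\mid\nu X.\varphi,$$
where $p\in AP$, $a\in Act$, $i\in[k]$, $X$ is a fixpoint variable and $\kappa:[k]\to[k]$ is a *replacement*.

The index $i$ selects the pebble that is inspected or moved. A replacement rearranges the pebbles and may put several of them on the same state. For $i\ne i'$, the *copy* $\{i\leftarrow i'\}$ is the replacement that maps $i$ to $i'$ and fixes all other indices. Over Kripke structures, we write $\Diamond_i$ and $\Box_i$ for the modalities.

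**Definition 4** (Semantics)**.** A valuation $V$ maps variables to subsets of $S^k$. The relation $[\![\varphi]\!]^{\mathcal T}_V\subseteq S^k$ is defined by
$$\begin{aligned}
\bar s\in[\![p(i)]\!]^{\mathcal T}_V&\iff p\in L(s_i),\\
\bar s\in[\![X]\!]^{\mathcal T}_V&\iff \bar s\in V(X),\\
\bar s\in[\![\langle a\rangle_i\varphi]\!]^{\mathcal T}_V&\iff \bar s[i:=t]\in[\![\varphi]\!]^{\mathcal T}_V\text{ for some }t\text{ with }s_i\to_at,\\
\bar s\in[\![[a]_i\varphi]\!]^{\mathcal T}_V&\iff \bar s[i:=t]\in[\![\varphi]\!]^{\mathcal T}_V\text{ for all }t\text{ with }s_i\to_at,\\
\bar s\in[\![\kappa\varphi]\!]^{\mathcal T}_V&\iff (s_{\kappa(1)},\dots,s_{\kappa(k)})\in[\![\varphi]\!]^{\mathcal T}_V.
\end{aligned}$$
Boolean connectives have their usual meaning. The formulas $\mu X.\varphi$ and $\nu X.\varphi$ denote the least and greatest fixpoint of $R\mapsto[\![\varphi]\!]^{\mathcal T}_{V[X\mapsto R]}$. For closed $\varphi$, we write $\mathcal T\models\varphi$ if $(s_0,\dots,s_0)\in[\![\varphi]\!]^{\mathcal T}$.

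Two closed formulas, possibly of different arities, are *equivalent* over a class of systems if they hold in the same members of the class. A formula of arity $k$ can be read as one of any larger arity by leaving the additional pebbles untouched.

As an example, for $i\ne i'$ the replacement-free formula
$$\mathit{bis}(i,i')=\nu Y.\bigwedge_{p\in AP}\big(p(i)\leftrightarrow p(i')\big)\wedge\bigwedge_{a\in Act}\big([a]_i\langle a\rangle_{i'}Y\wedge[a]_{i'}\langle a\rangle_iY\big)$$
defines the tuples whose entries $i$ and $i'$ are bisimilar.

A formula of $L_\mu^k$ is an ordinary μ-calculus formula over a system with state set $S^k$, in which pebble moves and replacements are the actions. This gives the following standard facts.

**Proposition 5** ([15, 18])**.** *Let $\varphi\in L_\mu^k$ be closed.*

1. *Bisimilar systems agree on $\varphi$.*
2. *For a finite system with $n$ states, $\mathcal T\models\varphi$ is decided by a parity game with $O(|\varphi|n^k)$ positions and $O(|\varphi|)$ priorities. For fixed $\varphi$, the game can be constructed in polynomial time, with an exponent depending only on $k$.*

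**Proposition 6** (Otto [18])**.** *Every class of finite Kripke structures that is closed under bisimilarity and decidable in polynomial time is defined by a closed formula of $L_\mu^k$ for some $k$.*

## 4 Separation over Finite Systems

All systems in this section are finite, and equivalence means equivalence over finite systems. We first show that no fixed arity suffices for the whole logic.

**Lemma 7.** *For every $K$, some closed formula is not equivalent to any formula of $L_\mu^K$.*

*Proof.* For $w=w_1\cdots w_n\in\{0,1\}^*$, let $\mathcal P_w$ be the Kripke structure $0\to1\to\dots\to n$ with initial state $0$, in which $p$ holds at $i$ iff $i\ge1$ and $w_i=1$. These structures are reduced and pairwise non-bisimilar.

By Propositions 1 and 5, there is an $e$ depending only on $K$ such that, for each fixed closed $\psi\in L_\mu^K$, we can decide $\mathcal P_w\models\psi$ in time $O(|w|^e)$. The formula $\psi$ affects only the constant factor. Choose a language $A$ for this $e$ by Proposition 2.

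The class of finite structures bisimilar to some $\mathcal P_w$ with $w\in A$ is decidable in polynomial time: reduce the input, check that the result has the form $\mathcal P_w$, and test $w\in A$. By Proposition 6, a closed formula defines this class. An equivalent formula in $L_\mu^K$ would decide $A$ in time $O(n^e)$. ∎

Next, we show how saving one pebble at arity $k+1$ saves a constant fraction of the pebbles at large arities. As a preprocessing step, we simplify replacements.

**Lemma 8.** *Let $K'>K$. Every closed formula of $L_\mu^K$ is equivalent to a closed formula of $L_\mu^{K'}$ in which all replacements are copies.*

**Construction of $\mathcal T^{(j)}$:** Let $j\ge1$. The system $\mathcal T^{(j)}$ has state set $S^j$ and initial state $(s_0,\dots,s_0)$. For each $l\in[j]$, it has propositions $p_l$ for $p\in AP$, actions $a_l$ for $a\in Act$, and one further action $*_l$. They are interpreted as follows:

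- $p_l$ holds at $\bar s$ iff $p\in L(s_l)$;
- $\bar s\to_{a_l}\bar s[l:=t]$ whenever $s_l\to_at$;
- $\bar s\to_{*_l}\bar s[l:=t]$ for every $t\in S$.

One pebble on $\mathcal T^{(j)}$ thus represents $j$ pebbles on $\mathcal T$. We identify $(S^j)^h$ with $S^{hj}$, so that entry $l$ of block $b$ has index $i=(b-1)j+l$. In both translations below, $i$, $b$ and $l$ are related in this way.

**Construction of $\varphi^\uparrow$:** Let $\varphi\in L_\mu^{hj}$ be a formula whose replacements are copies. We define a replacement-free formula $\varphi^\uparrow\in L_\mu^h$ over the signature of $\mathcal T^{(j)}$ by
$$\begin{aligned}
p(i)^\uparrow&=p_l(b), &(\neg p(i))^\uparrow&=\neg p_l(b),\\
(\langle a\rangle_i\theta)^\uparrow&=\langle a_l\rangle_b\theta^\uparrow, &([a]_i\theta)^\uparrow&=[a_l]_b\theta^\uparrow,
\end{aligned}$$
$$(\{i\leftarrow i'\}\theta)^\uparrow=\langle *_l\rangle_b\big(\mathit{bis}(i,i')^\uparrow\wedge\theta^\uparrow\big).$$
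The translation commutes with all other constructs.

The last clause is needed because a replacement on $\mathcal T^{(j)}$ can only copy whole blocks. To copy a single entry, the formula guesses its new value and verifies the guess by a bisimilarity test. This takes no additional pebble.

**Lemma 9.** *If $\mathcal T$ is reduced, then $[\![\varphi^\uparrow]\!]^{\mathcal T^{(j)}}_V=[\![\varphi]\!]^{\mathcal T}_V$ for every valuation $V$.*

**Construction of $\psi^\downarrow$:** Conversely, let $\psi\in L_\mu^k$ be any formula over the signature of $\mathcal T^{(j)}$. We define $\psi^\downarrow\in L_\mu^{kj+1}$ over the signature of $\mathcal T$. Its last pebble $z=kj+1$ remains on $s_0$. We put
$$\begin{aligned}
p_l(b)^\downarrow&=p(i), &(\neg p_l(b))^\downarrow&=\neg p(i),\\
(\langle a_l\rangle_b\theta)^\downarrow&=\langle a\rangle_i\theta^\downarrow, &([a_l]_b\theta)^\downarrow&=[a]_i\theta^\downarrow,
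\end{aligned}$$
$$\begin{aligned}
(\langle *_l\rangle_b\theta)^\downarrow&=\{i\leftarrow z\}\,\mu Y.\Big(\theta^\downarrow\vee\bigvee_{a\in Act}\langle a\rangle_iY\Big),\\
([*_l]_b\theta)^\downarrow&=\{i\leftarrow z\}\,\nu Y.\Big(\theta^\downarrow\wedge\bigwedge_{a\in Act}[a]_iY\Big),\\
(\kappa\theta)^\downarrow&=\hat\kappa\,\theta^\downarrow.
\end{aligned}$$
Here $Y$ is fresh, $\hat\kappa((b-1)j+l)=(\kappa(b)-1)j+l$ and $\hat\kappa(z)=z$. Again, the translation commutes with all other constructs.

**Lemma 10.** *If $\mathcal T$ is reduced and $\psi$ is closed, then $\mathcal T\models\psi^\downarrow$ iff $\mathcal T^{(j)}\models\psi$.*

Together, the two translations propagate a collapse upwards.

**Lemma 11.** *Let $k\ge1$. Suppose that, over every signature, each closed replacement-free formula of $L_\mu^{k+1}$ is equivalent to a formula of $L_\mu^k$. Then every closed formula is equivalent to one of arity $(k+1)^2$.*

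*Proof.* It suffices to lower the arity of a closed formula $\varphi\in L_\mu^K$ with $K>(k+1)^2$. Put $j=\lceil(K+1)/(k+1)\rceil$. By Lemma 8, $\varphi$ is equivalent to a formula $\varphi_1$ of arity $(k+1)j$ whose replacements are copies. The formula $\varphi_1^\uparrow$ is replacement-free and has arity $k+1$. By assumption, it is equivalent to some $\psi\in L_\mu^k$.

For every reduced $\mathcal T$, Lemmas 9 and 10 give
$$\mathcal T\models\varphi\iff\mathcal T^{(j)}\models\varphi_1^\uparrow\iff\mathcal T^{(j)}\models\psi\iff\mathcal T\models\psi^\downarrow.$$
By bisimulation invariance, $\varphi$ and $\psi^\downarrow$ agree on all finite systems. The arity of $\psi^\downarrow$ is
$$kj+1\le\frac{k(K+k+1)}{k+1}+1=\frac{kK+(k+1)^2}{k+1}<K.\qquad∎$$

The signature of $\mathcal T^{(j)}$ grows with $j$. The following encoding removes this dependency.

**Lemma 12.** *For every signature, there is a map $\mathcal T\mapsto\mathcal T^\circ$ from finite systems to finite Kripke structures with two propositions such that, for every $k$:*

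1. *For each closed $\varphi\in L_\mu^k$, there is a closed $\varphi^\circ\in L_\mu^k$ with $\mathcal T\models\varphi\iff\mathcal T^\circ\models\varphi^\circ$ for all $\mathcal T$. If $\varphi$ is replacement-free, so is $\varphi^\circ$.*
2. *For each closed $\psi\in L_\mu^k$, there is a closed $\psi_\circ\in L_\mu^k$ with $\mathcal T^\circ\models\psi\iff\mathcal T\models\psi_\circ$ for all $\mathcal T$.*

We obtain our main result.

**Theorem 13.** *For every $k\ge1$, there is a closed formula of $L_\mu^{k+1}$ that is not equivalent to any formula of $L_\mu^k$ over finite Kripke structures with two propositions. It can be chosen replacement-free.*

*Proof.* The conclusion of Lemma 11 contradicts Lemma 7. Hence, over some signature, there is a closed replacement-free $\varphi\in L_\mu^{k+1}$ with no equivalent in $L_\mu^k$. If $\varphi^\circ$ were equivalent to some $\psi\in L_\mu^k$, then $\varphi$ would be equivalent to $\psi_\circ\in L_\mu^k$ by Lemma 12. Thus $\varphi^\circ$ is the required formula. ∎

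## 5 An Explicit Separating Formula

We now allow infinite Kripke structures and use a single proposition $p$. Fix $k\ge1$, and let $\mathit{odd}$ be a Boolean combination of literals stating that an odd number of $p(1),\dots,p(k+1)$ hold. Define
$$\chi_k=\Diamond_1\cdots\Diamond_{k+1}\ \nu X.\big(\mathit{odd}\wedge\Diamond_1\cdots\Diamond_{k+1}X\big).$$
On structures without deadlocks, this is the HyperLTL [6] property $\exists\pi_1\dots\exists\pi_{k+1}.\ \mathsf X\mathsf G\,(p_{\pi_1}\oplus\dots\oplus p_{\pi_{k+1}})$. We plant a witness for $\chi_k$ among random paths and show that $k$ pebbles cannot detect it.

**Construction of $\mathcal T_W$:** Let $\Omega=\{0,1\}^{\mathbb N}$ carry the uniform product measure $\lambda$. For $W\subseteq\Omega$, the structure $\mathcal T_W$ has states $S_W=\{r\}\cup(W\times\mathbb N)$ and initial state $r$. Its edges are $r\to(w,0)$ and $(w,n)\to(w,n+1)$. The proposition $p$ holds exactly at the states $(w,n)$ with $w(n)=1$. Hence $\mathcal T_W\models\chi_k$ iff the bitwise sum of some $k+1$ words in $W$, not necessarily distinct, is $1^\omega$.

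Let $w_1,w_2,\dots$ be independent and uniformly distributed in $\Omega$, and put
$$w_0=1^\omega\oplus w_1\oplus\dots\oplus w_k,\qquad W^-=\{w_n\mid n\ge1\},\qquad W^+=\{w_n\mid n\ge0\}.$$
Any selection of at most $k$ of the variables $w_0,w_1,\dots$ is independent and uniform. Indeed, if it includes $w_0$, then it omits some $w_l$ with $l\in[k]$, and $w_0$ is uniform conditionally on all $w_n$ with $n\notin\{0,l\}$.

A statement about $W$ holds *almost surely* if there is an event of probability one on which it holds for both $W=W^-$ and $W=W^+$. Countable conjunctions of such statements again hold almost surely.

We describe the semantics on both structures by one Borel relation. For $R\subseteq S_\Omega^k$, write $R|_W=R\cap S_W^k$. A *shape* is a tuple $\sigma\in(\{r\}\cup([h]\times\mathbb N))^k$, with $0\le h\le k$, in which every element of $[h]$ occurs as the first entry of a pair. For $\bar u\in\Omega^h$, the tuple $\sigma[\bar u]$ results from replacing each $(l,n)$ by $(u_l,n)$.

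There are countably many shapes. Every $k$-tuple of states of $\mathcal T_{W^-}$ or $\mathcal T_{W^+}$ has the form
$$\sigma[w_{n_1},\dots,w_{n_h}]\quad\text{with distinct indices }n_1,\dots,n_h.\tag{1}$$
For a Borel relation $R$, put $R_\sigma=\{\bar u\mid\sigma[\bar u]\in R\}$. We call $R$ *null* if every $R_\sigma$ has measure zero, where $\Omega^0$ is a single point of measure one.

**Construction of $D_i(R)$:** For a Borel relation $R$ and $i\in[k]$, let $B(\bar s)=\{w\in\Omega\mid\bar s[i:=(w,0)]\in R\}$. The relation $D_i(R)$ contains $\bar s$ iff one of the following holds:

- $s_i=(w,n)$ and $\bar s[i:=(w,n+1)]\in R$;
- $s_i=r$ and some word occurring in $\bar s$ belongs to $B(\bar s)$;
- $s_i=r$ and $\lambda(B(\bar s))>0$.

This relation is Borel, since the measure of the sections of a Borel set is a Borel function [11, Theorem 17.25].

**Lemma 14.** *Let $R\subseteq S_\Omega^k$ be Borel.*

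1. *If $R$ is null, then almost surely $R|_W=\emptyset$.*
2. *Almost surely, $[\![\Diamond_iX]\!]^{\mathcal T_W}_{X\mapsto R|_W}=D_i(R)|_W$.*

*Proof.* There are countably many choices of a shape and indices in (1). It therefore suffices to fix one choice and consider the resulting random tuple $\bar s$.

For the first claim, $(w_{n_1},\dots,w_{n_h})$ is uniform in $\Omega^h$ because $h\le k$. It belongs to $R_\sigma$ with probability zero.

The second claim is immediate if $s_i\ne r$. Let $s_i=r$, so that $h\le k-1$. We must show that, almost surely, $W$ meets $B(\bar s)$ iff either some $w_{n_l}$ belongs to $B(\bar s)$ or $\lambda(B(\bar s))>0$.

For $n\notin\{n_1,\dots,n_h\}$, the word $w_n$ is uniform and independent of $\bar s$, because $h+1\le k$. By Fubini's theorem, the event that $\lambda(B(\bar s))=0$ and $w_n\in B(\bar s)$ has probability zero. Taking the union over $n$ gives one direction.

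For the other direction, the words $w_n$ with $n>\max\{k,n_1,\dots,n_h\}$ are independent of each other and of $\bar s$. So the event that $\lambda(B(\bar s))>0$ and none of them belongs to $B(\bar s)$ has probability zero. ∎

**Lemma 15.** *Let $\varphi\in L_\mu^k$, and let $V$ map its free variables to Borel subsets of $S_\Omega^k$. There is a Borel relation $R$ such that, almost surely, $[\![\varphi]\!]^{\mathcal T_W}_{V|_W}=R|_W$.*

*Proof.* We use structural induction on $\varphi$, for all $V$ simultaneously.

**Literals, variables, $\vee$, $\wedge$ and replacements:** Literals and variables denote restrictions of Borel relations. The other constructs are unions, intersections and preimages under a rearrangement of coordinates. These operations preserve Borel sets and commute with restriction.

**Modalities:** Let $R$ be the relation for $\theta$. By Lemma 14, we can take $D_i(R)$ for $\Diamond_i\theta$ and $S_\Omega^k\setminus D_i(S_\Omega^k\setminus R)$ for $\Box_i\theta$.

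**$\mu X.\theta$:** We define Borel relations $R_\alpha$ for all countable ordinals $\alpha$. Start with $R_0=\emptyset$ and take unions at limit ordinals. Given $R_\alpha$, let $R'_\alpha$ be a relation provided by the induction hypothesis for $\theta$ and $V[X\mapsto R_\alpha]$, and put $R_{\alpha+1}=R_\alpha\cup R'_\alpha$.

For every shape $\sigma$, the measure of $(R_\alpha)_\sigma$ is non-decreasing in $\alpha$. It is thus constant from some countable ordinal on. As there are countably many shapes, $R_{\alpha+1}\setminus R_\alpha$ is null for some countable $\alpha$.

Let $F_W$ be the monotone operator that $\theta$ defines on $\mathcal T_W$ under $V|_W$. Since $\alpha$ is countable, the induction hypothesis and Lemma 14 imply that, almost surely,
$$F_W(R_\beta|_W)=R'_\beta|_W\ \text{ for all }\beta\le\alpha,\qquad\text{and}\qquad R_{\alpha+1}|_W=R_\alpha|_W.$$
By transfinite induction on $\beta$, the first equation shows that $R_\alpha|_W$ is contained in the least fixpoint of $F_W$. Both equations together give $F_W(R_\alpha|_W)\subseteq R_\alpha|_W$, which yields the converse inclusion. So $R_\alpha$ is the required relation.

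**$\nu X.\theta$:** This case is dual. Start with $S_\Omega^k$ and use intersections in place of unions. ∎

**Theorem 16.** *For every $k\ge1$, there are two countable Kripke structures that satisfy the same closed formulas of $L_\mu^k$ but disagree on $\chi_k$.*

*Proof.* Let $\varphi\in L_\mu^k$ be closed, and take $R$ from Lemma 15. With probability one, each of $\mathcal T_{W^-}$ and $\mathcal T_{W^+}$ satisfies $\varphi$ iff $(r,\dots,r)\in R$. There are countably many formulas, so with probability one the two structures agree on all of them.

The words $w_0,\dots,w_k$ witness $\mathcal T_{W^+}\models\chi_k$. In contrast, a sum of $k+1$ words from $W^-$ is, after cancelling repeated indices, either $0^\omega$ or a nonempty sum of independent uniform words. It equals $1^\omega$ with probability zero. There are countably many such sums, so $\mathcal T_{W^-}\not\models\chi_k$ with probability one. Any outcome in both events gives the required structures. ∎

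The formula $\chi_k$ belongs to $\Pi_1^{k+1}$, and its dual belongs to $\Sigma_1^{k+1}$. Neither is expressible anywhere in $L_\mu^k$. In particular, over arbitrary systems, $\Sigma_m^k<\Sigma_m^{k+1}$ and $\Pi_m^k<\Pi_m^{k+1}$ hold for all $k,m\ge1$.

Theorem 16 has no finite counterpart, since non-bisimilar finite systems are already distinguished by a modal formula.

## 6 Conclusion

We proved that the arity hierarchy of the polyadic μ-calculus is strict at every level, with no restriction on fixpoint alternation. This holds already over finite Kripke structures with two propositions. Over countable structures, a formula with one greatest fixpoint witnesses each step.

Our proof for finite structures gives no bound on the alternation depth of the separating formula. Whether an alternation-free witness exists there for every $k$ remains a question for future work.

## A Detailed Proofs from Section 4

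The following observation handles the fixpoint cases. Let $F$ and $G$ be monotone operators on finite powerset lattices. Let $H$ be a map from the first lattice to the second that preserves the empty set and the full set and satisfies $H\circ F=G\circ H$. Then

> (∗) $H$ maps the least and greatest fixpoint of $F$ to those of $G$.

Indeed, $H$ maps the $n$-th approximant of either fixpoint of $F$ to the corresponding approximant for $G$, and both sequences stabilise.

**Proof of Lemma 8.** Let $\kappa:[K]\to[K]$. We first describe a sequence of copies that turns the first $K$ entries of any $K'$-tuple $\bar s$ into $(s_{\kappa(1)},\dots,s_{\kappa(K)})$.

For each $v$ in the image of $\kappa$, choose $i_v$ with $\kappa(i_v)=v$. Permute the first $K$ entries so that $s_v$ is at position $i_v$ for each such $v$. This permutation is a product of transpositions, each of which takes three copies through position $K+1$. Then copy position $i_v$ to every other position $i$ with $\kappa(i)=v$. These last copies overwrite none of the positions $i_{v'}$.

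Let $\varphi'$ result from $\varphi$ by substituting this sequence, written from left to right, for each replacement $\kappa$. Put $H(R)=R\times S^{K'-K}$. We show by induction that
$$[\![\varphi']\!]^{\mathcal T}_{H\circ V}=H([\![\varphi]\!]^{\mathcal T}_V).$$
Literals, variables, Boolean connectives and modalities concern only the first $K$ entries, so these cases are immediate. For a replacement, the sequence of copies has the effect of $\kappa$ on the first $K$ entries, and membership in $H(R)$ does not depend on the others. Fixpoints are covered by (∗). Evaluating at $(s_0,\dots,s_0)$ proves the lemma. ∎

**Proof of Lemma 9.** We use induction on the number of copies in $\varphi$, and then on its size.

**Literals and modalities:** Under our identification, $p_l(b)$ tests entry $i$, and an $a_l$-step of pebble $b$ is exactly an $a$-step of entry $i$.

**Variables, Boolean connectives and fixpoints:** Both sides apply the same operations to the same relations.

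**$\{i\leftarrow i'\}\theta$:** The induction hypothesis applies to $\theta$ and to the replacement-free formula $\mathit{bis}(i,i')$. Hence $\bar s$ satisfies the translation iff there is a state $t$ bisimilar to $s_{i'}$ with $\bar s[i:=t]\in[\![\theta]\!]^{\mathcal T}_V$. Since $\mathcal T$ is reduced, the only such candidate is $t=s_{i'}$. This is the semantics of the copy. ∎

**Proof of Lemma 10.** For $R\subseteq S^{kj+1}$, put $H(R)=\{\bar s\in S^{kj}\mid(\bar s,s_0)\in R\}$. We show for all $\psi$ and $V$ that
$$H([\![\psi^\downarrow]\!]^{\mathcal T}_V)=[\![\psi]\!]^{\mathcal T^{(j)}}_{H\circ V}.$$

**Literals, variables, Boolean connectives and $a_l$-modalities:** These cases follow from the definitions, because pebble $z$ is not moved.

**Replacements:** The map $\hat\kappa$ rearranges the blocks according to $\kappa$ and fixes $z$.

**$\langle *_l\rangle_b\theta$:** At $(\bar s,s_0)$, the translation first places pebble $i$ on $s_0$. The least fixpoint then holds iff $(\bar s[i:=t],s_0)$ satisfies $\theta^\downarrow$ for some $t$ reachable from $s_0$. All states are reachable. By the induction hypothesis, this is equivalent to $\bar s[i:=t]$ satisfying $\theta$ for some $t\in S$, as required.

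**$[*_l]_b\theta$:** The same argument applies with all reachable $t$ in place of some.

**Fixpoints:** These are covered by (∗).

The lemma follows by evaluating at the initial tuple. ∎

**Proof of Lemma 12.** List the propositions as $p^1,\dots,p^m$ and the actions as $a^1,\dots,a^m$, repeating entries if necessary. The structure $\mathcal T^\circ$ has states $S\times\{0,\dots,m\}$ and initial state $(s_0,0)$. Its edges are

- $(s,l)\to(s,l+1)$ for $l<m$;
- $(s,l)\to(t,0)$ for $l\ge1$ and $s\to_{a^l}t$.

The proposition $q$ holds exactly at the states $(s,0)$. The proposition $p$ holds at $(s,l)$ iff $l\ge1$ and $p^l\in L(s)$.

For the first claim, let $N_i\theta$ abbreviate $\Diamond_i(\neg q(i)\wedge\theta)$. Starting from $(s,0)$, the $l$-fold iteration $N_i^l$ moves pebble $i$ deterministically to $(s,l)$. We obtain $\varphi^\circ$ by the substitutions
$$\begin{aligned}
p^l(i)&\mapsto N_i^l\,p(i), &\neg p^l(i)&\mapsto N_i^l\,\neg p(i),\\
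\langle a^l\rangle_i\theta&\mapsto N_i^l\,\Diamond_i(q(i)\wedge\theta^\circ), &[a^l]_i\theta&\mapsto N_i^l\,\Box_i(\neg q(i)\vee\theta^\circ).
\end{aligned}$$
These introduce no replacements. Put $H(R)=\{\bar s\mid((s_1,0),\dots,(s_k,0))\in R\}$. Then
$$H([\![\varphi^\circ]\!]^{\mathcal T^\circ}_V)=[\![\varphi]\!]^{\mathcal T}_{H\circ V}$$
follows by induction. The four displayed cases hold by the definition of $\mathcal T^\circ$. The map $H$ commutes with Boolean connectives and replacements, and (∗) covers fixpoints.

For the second claim, identify a $k$-ary relation $R$ on $\mathcal T^\circ$ with the family of relations
$$R_{\bar l}=\{\bar s\mid((s_1,l_1),\dots,(s_k,l_k))\in R\},\qquad\bar l\in\{0,\dots,m\}^k.$$
This is an isomorphism of lattices. We construct formulas $\psi_{\bar l}\in L_\mu^k$ defining the members of the family for $\psi$, using a variable $X_{\bar l}$ for each $X$ and $\bar l$.

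**Literals:** The literal $q(i)$ becomes true if $l_i=0$ and false otherwise. The literal $p(i)$ becomes false if $l_i=0$ and $p^{l_i}(i)$ otherwise. Negated literals are dual.

**Variables and Boolean connectives:** These are translated componentwise.

**Modalities:** We put
$$(\Diamond_i\theta)_{\bar l}=\theta_{\bar l[i:=l_i+1]}\ \vee\ \langle a^{l_i}\rangle_i\,\theta_{\bar l[i:=0]},$$
omitting the first disjunct if $l_i=m$ and the second if $l_i=0$. The two disjuncts correspond to the two kinds of edges. Boxes are dual.

**Replacements:** We put $(\kappa\theta)_{\bar l}=\kappa\,\theta_{(l_{\kappa(1)},\dots,l_{\kappa(k)})}$.

**Fixpoints:** The family for $\mu X.\theta$ or $\nu X.\theta$ is the least or greatest solution of the finite system $X_{\bar l}=\theta_{\bar l}$. By Bekić's principle [2], each component of this solution is definable by nested single fixpoints. That construction uses only substitution and fixpoint binders, so the arity remains $k$.

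Finally, take $\psi_\circ=\psi_{(0,\dots,0)}$. ∎
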